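\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{The Gieseker--Petri theorem in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
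We prove that on a general curve, in any characteristic, the Petri map of every semistable vector bundle of rank two with general determinant is injective. The Brill--Noether loci with such a determinant are therefore modeled at each of their points on generic determinantal varieties. After degenerating to a chain of elliptic curves, a kernel element leaves behind a relation among nilpotent matrices, carried along a linked chain of planes. We exclude it by reducing lattices at a valuation found by an intermediate value argument on the skeleton of a Tate curve.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper, we determine the local structure of the rank two Brill--Noether loci with general determinant on a general curve. For a vector bundle $E$ on a smooth projective curve $C$, the \textit{Petri map} with fixed determinant is the multiplication map
\[\mu_E\colon H^0(E)\otimes H^0(\omega_C\otimes E^\vee)\longrightarrow H^0(\omega_C\otimes\End E)\big/H^0(\omega_C)\cdot\mathrm{id}.\]
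It is injective exactly when the matrix computing the cohomology of nearby bundles with the same determinant has independent linear terms. For line bundles, where one does not divide by the scalars, injectivity on a general curve is Gieseker's theorem \cite{Gie}, which refines the dimension theorem of Griffiths and Harris \cite{GH}. In rank two there are two known causes of failure. One is instability. The other is a special determinant, as found by Bertram--Feinberg \cite{BF} and Mukai \cite{Muk} for $\omega_C$, and by Osserman \cite{Oss1} for many other line bundles. The basic question is whether anything else can go wrong.

\medskip
Much of the degeneration theory of the subject was developed for such problems. Osserman \cite{Oss3} extended linked Grassmannians in order to smooth limit linear series of higher rank, and He and Zhang \cite{HZ} recast them in terms of lattice configurations and quiver representations. Smoothing theorems produce components of the expected dimension \cite{Tei2,OT,Zha}. They do not control the other components, or the special points of a given one. Our main theorem applies to all bundles at once.

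\begin{thm}[Theorem \ref{thm:pointed}]\label{thm:intro1}
Let $g\geq2$ and $d\in\ZZ$. In any characteristic, there is a dense open set of pairs $(C,L)$, with $C$ of genus $g$ and $L\in\Pic^d(C)$, such that $\mu_E$ is injective for every semistable bundle $E$ of rank two with $\det E\cong L$.
\end{thm}

We prove a stronger version with poles at two general points, in the spirit of \cite{COP}. To state the geometric consequences, let $B^k$ be the locus $h^0\geq k$, with its determinantal scheme structure, in the moduli space of stable bundles of rank two and determinant $L$. Put $\rho=3g-3-k(k-d+2g-2)$.

\begin{thm}\label{thm:intro2}
Let $(C,L)$ be as in Theorem \ref{thm:intro1}, and let $k>\max(0,d-2g+2)$. \'Etale locally at each point $E$, the scheme $B^k$ is the inverse image of
\[\{M\in\Hom(H^0(E),H^1(E))\mid\dim\ker M\geq k\}\]
under a smooth morphism sending $E$ to $0$. In particular, $B^k$ is normal and Cohen--Macaulay, and its singular locus is exactly $B^{k+1}$. The space of pairs $(E,V)$, with $E$ stable and $V\subset H^0(E)$ of dimension $k$, is empty or smooth of pure dimension $\rho$.
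\end{thm}

The closest earlier result is the theorem of Teixidor i Bigas \cite{Tei1} on the symmetric Petri map for canonical determinant, which is an input to recent work on the Kodaira dimension of $\ov{\mathcal M}_{19}$ and $\ov{\mathcal M}_{20}$ \cite{NA}. Her result and ours concern different determinants, and we do not use hers. For other determinants, see \cite{Oss2} for two sections and \cite{CLT} for injectivity on particular components.

\medskip
Theorem \ref{thm:intro1} is false in rank three. If $g\geq4$ and $A$ has degree $g-1$ and two sections, then $A\oplus\omega_CA^{-1}\oplus A'$ is semistable for any $A'$ of degree $g-1$, and its Petri map kills $\bigwedge^2H^0(A)$. We make no claim about special determinants, or about the non-emptiness of $B^k$.

\medskip
The proof starts as in \cite{EH,Wel,Tei1}, with a chain of elliptic curves and bases adapted to neighboring lattices. In rank one, a kernel element is then excluded on a single component. In rank two it can pass through arbitrarily many components, each of which moves the directions of its sections by a pencil of matrices. To exclude this, we degenerate the elliptic curves one at a time to Tate curves, as in the tropical approach \cite{JP}. The main new point is that each valuation is chosen \textit{after} the pencil is given, so as to push one root of its determinant to an end of the skeleton.

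\subsection*{Roadmap}
In Section \ref{sec:def} we define linked chains of polygons (\ref{defn:chain}) and show that they specialize (\ref{prop:specialize}). In Section \ref{sec:generic} we construct the valuation (\ref{lem:valuation}) and prove a vanishing theorem for generic chains (\ref{thm:vanishing}). In Section \ref{sec:lls} we construct a balanced limit of a semistable bundle (\ref{prop:balanced}), extract a linked chain from a kernel element (\ref{prop:limit}, \ref{prop:local}), and prove the main theorems.

\subsection*{Notations and conventions}
\begin{nt}
The letter $F$ denotes an algebraically closed field, and a \textit{plane} is a two-dimensional vector space. We write $\adj$ for the adjugate of a $2\times2$ matrix. Valuations $v$ are real, with absolute value $|\cdot|$. A bar denotes reduction, and $x\sim y$ means $|x/y-1|<1$.
\end{nt}
\begin{nt}
In Sections \ref{sec:def} and \ref{sec:generic} we fix a finite set $S\subset\ZZ$, whose elements are called \textit{modes}.
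\end{nt}

\section{Linked Chains of Polygons: Definition and Basic Properties}\label{sec:def}

\subsection{Polygons}
A nilpotent endomorphism $X$ of a plane \textit{has direction} $f$, where $f$ is a line, if $Xf=0$. If $X\neq0$, its direction is unique and determines $X$ up to a scalar.

\begin{defn}
A \textit{polygon} on a plane $H$ is a family $X=(X_a)_{a\in S}$ of nilpotent endomorphisms with $\sum X_a=0$. It is \textit{clustered} if, for every line $f$, the terms with direction $f$ add up to zero.
\end{defn}

\begin{lem}\label{lem:polygon}
\begin{enumerate}
\item A polygon with at most three directions is clustered.
\item A clustered polygon whose terms have pairwise distinct directions is zero.
\end{enumerate}
\end{lem}
\begin{proof}
The nonzero nilpotent matrices form the cone over a smooth conic, and three distinct points of a conic are linearly independent. This gives (1), and (2) is immediate.
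\end{proof}

\subsection{Links}
A \textit{datum} $\fd=(J,\eta,c)$ is an elliptic curve $J$ over $F$ with two points $\eta,c$. Data $\fd_1,\dots,\fd_n$ are \textit{independent} if their moduli generate a field of transcendence degree $3n$ over the prime field. All data below are independent in this sense.

Let $\zeta\colon J\to\PP^1$ be the quotient by $u\mapsto c-u$, and put $\zeta_a=\zeta(a\eta)$. The points $\zeta_a$, for $a\in\ZZ$, are distinct. For $\xi\in J(F)$ put
\[h_\xi=\frac{\dot\zeta(\xi)}{\zeta-\zeta(\xi)}-\frac{\dot\zeta(\xi-\eta)}{\zeta-\zeta(\xi-\eta)},\]
where the dot is an invariant derivation and the affine coordinate is finite at the points concerned. On $J$, this function has at most simple poles. Its residue is $1$ at $\xi$ and $c-\xi+\eta$, and $-1$ at $\xi-\eta$ and $c-\xi$; residues add when points coincide. Hence a change of coordinate changes $h_\xi$ only by an additive constant.

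\begin{defn}\label{defn:chain}
A polygon $X$ on $H$ is \textit{of type} $\fd$ if there is an isomorphism $\iota\colon\PP^1\to\PP(H)$ such that $X_a$ has direction $\iota(\zeta_a)$ for all $a$.

A \textit{link of type} $\fd$ from $(H,X)$ to $(H',X')$ consists of a pencil $D\in\Hom(H,H')\otimes H^0(\cO_{\PP^1}(1))$ and a point $\xi\in J(F)$ with the following properties.
\begin{enumerate}
\item[(L1)] The form $\det D$ is nonzero, with roots $\zeta(\xi)$ and $\zeta(\xi-\eta)$.
\item[(L2)] $X'_aD(\zeta_a)=D(\zeta_a)X_a$ for all $a\in S$.
\item[(L3)] Suppose that the roots are distinct and that neither is $\zeta_a$ with $a\in S$. Let $c_a$ be the first diagonal entry of $X_a$ with respect to the kernels of $D$ at the two roots. Then $\sum c_ah_\xi(\zeta_a)=0$.
\end{enumerate}

A \textit{linked chain} of type $(\fd_1,\dots,\fd_n)$ consists of polygons $X^1,\dots,X^n$, with $X^1$ of type $\fd_1$, and a link of type $\fd_i$ from $X^{i-1}$ to $X^i$ for each $i\geq2$.
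\end{defn}

Condition (L3) does not depend on the coordinate, because $\sum c_a=0$. We call a mode $a$ \textit{singular} if $\zeta_a$ is a root of $\det D$, and \textit{regular} otherwise.

\begin{lem}\label{lem:link}
A link has at most two singular modes. If $a$ is singular, then $D(\zeta_a)$ has rank one, $X_a$ has direction $\ker D(\zeta_a)$, and $X'_a$ has direction $\operatorname{im}D(\zeta_a)$. Moreover, $X=0$ if and only if $X'=0$.
\end{lem}
\begin{proof}
If one root is $\zeta_a$, the other is $\zeta_{a\pm1}$. So the roots are simple, and $D$ is diagonal in suitable bases, with different kernels and different images at the two roots. By (L2), the kernel of $D(\zeta_a)$ is stable under $X_a$ and its image is stable under $X'_a$. This gives the directions. For regular modes $X_a$ and $X'_a$ are conjugate. If one polygon vanishes, the other is thus supported on the singular modes, and it vanishes by Lemma \ref{lem:polygon}.
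\end{proof}

\subsection{Specialization}
\begin{prop}\label{prop:specialize}
Let $X^1,\dots,X^n$ be a nonzero linked chain. Let $v$ be a valuation on $F$ that is trivial on an algebraically closed field of definition $k_0$ of its data. After multiplying all the polygons by one scalar, there are lattices $\Lambda_i$ stable under the $X^i_a$ such that:
\begin{enumerate}
\item the reductions $\ov X^i$ are not all zero;
\item the sequence $\ov X^1,\dots,\ov X^n$ is a concatenation of linked chains, with the same data, and each chain except possibly the last ends in a clustered polygon.
\end{enumerate}
\end{prop}
\begin{proof}
Use homogeneous coordinates defined over $k_0$. Let $\Lambda_1$ be spanned by the two coefficients of $\iota$. Let $\Lambda_i$ be the sum of the images of $\Lambda_{i-1}$ under the two coefficients of the $i$-th pencil $D_i$. Scale the polygons so that they are integral and (1) holds. Then $\ov X^1$ is of type $\fd_1$.

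Suppose that $\det\ov D_i\neq0$. Then $(\ov D_i,\ov\xi_i)$ satisfies (L1) and (L2). If it satisfies the hypothesis of (L3), so does $(D_i,\xi_i)$. The two kernels then have distinct reductions, so the identity in (L3) reduces term by term. We obtain a link.

Suppose that $\det\ov D_i=0$. A linear space of matrices of rank at most one has a common kernel or a common image. The coefficients of $\ov D_i$ are jointly surjective, so $\ov D_i=\iota'\otimes\ell$, where $\ell$ is a covector and $\iota'$ defines an isomorphism from $\PP^1$. By (L2) and nilpotency, $\ov X^i_a\iota'(\zeta_a)=0$ and $\ell\ov X^{i-1}_a=0$. Thus $\ov X^{i-1}$ has a single direction and is clustered, while $\ov X^i$ is of type $\fd_i$ and starts a new chain.
\end{proof}

\section{Degeneration of Linked Chains in the Generic Case}\label{sec:generic}

\subsection{The choice of valuation}
We use Tate's uniformization $J=\mathbb G_m/\tau^\ZZ$, normalized by $v(\tau)=1$; see \cite[Chapter V]{Sil}. The \textit{position} of a point $z$ is $v(z)\in\mathbb R/\ZZ$, and $\|\cdot\|$ denotes the distance to $\ZZ$. The quotient by inversion is given by
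\[\wp(z)=\sum_{m\in\ZZ}\frac{\tau^mz}{(1-\tau^mz)^2}.\]
The series shows that
\begin{equation}\label{eq:tate}
\wp(z)\sim z\quad\text{and}\quad z\wp'(z)\sim z\qquad\text{if }0<v(z)<\tfrac12.
\end{equation}
It also shows that $v(\wp)\geq\frac12$ at position $\frac12$, and $v(\wp)\leq0$ at position $0$.

We need one more fact. For a finite morphism $T\to J$ of smooth proper connected curves over a complete algebraically closed valued field, some skeleton of $J$ pulls back to a skeleton of $T$, and the induced map of graphs is finite and harmonic \cite[Theorem A]{ABBR}. In particular, paths in the circle $\mathbb R/\ZZ\subset J^{\mathrm{an}}$ lift to $T^{\mathrm{an}}$.

\begin{lem}\label{lem:valuation}
Let the moduli of $\fd$ be algebraically independent over an algebraically closed subfield $k_0\subset F$, and let $\xi\in J(F)$. After enlarging $F$, there is a valuation trivial on $k_0$ with the following properties, for a suitable coordinate, invariant derivation, and labeling $\{w,w'\}=\{\zeta(\xi),\zeta(\xi-\eta)\}$.
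\begin{enumerate}
\item The points $w,w',\zeta_a$ are finite, and the numbers $|\zeta_a-w|$, for $a\in S$, are pairwise distinct.
\item Suppose that $|\zeta_b-w|=|\zeta_b-w'|=|w-w'|\neq0$ for some $b\in S$. Then no $\zeta_a$ with $a\in S$ equals $w$ or $w'$, and $|h_\xi(\zeta_a)|\leq1$ for all $a\in S$. Equality holds for $a=b$. The inequality is strict if $|\zeta_a-w|>|w-w'|$.
\end{enumerate}
\end{lem}
\begin{proof}
\textit{Step 1. Moving a root to an end.}
Choose $o$ with $2o=c$. Let $k_1$ be the algebraic closure of the field generated over $k_0$ by the moduli of $(J,o)$. Give $k_1$ a valuation trivial on $k_0$ such that $v(j(J))=-1$ and $-o$ has an irrational position $\gamma$. This is possible because $o$ is a generic point of $J$. For an extension of this valuation, let $\alpha$ and $s$ be the positions of $\eta$ and $\xi-o$.

Suppose first that $\xi$ is algebraic over $k_1(\eta)$. Then $(\eta,\xi)$ is the generic point of a curve, whose normalization $T$ is finite over the first factor $J$. Pass to the completion of $k_1$ and lift the path $0\leq\alpha\leq\frac12$ to $T^{\mathrm{an}}$. This gives a valuation on $k_1(\eta,\xi)$ for each $\alpha$, and $s$ lifts to a continuous real function $s(\alpha)$. The functions $s(\alpha)$ and $s(\alpha)-\alpha$ agree at $0$ and differ by $\frac12$ at $\frac12$. Hence one of them takes a value in $\frac12\ZZ$ at some $\alpha_0$. Translating $o$ by the two-torsion point $\tau^{1/2}$ if necessary, we may assume that this value is $\frac12$ modulo $\ZZ$. Call the corresponding root $w$.

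If instead $\xi$ is transcendental over $k_1(\eta)$, we can prescribe $s=\frac12$ for every $\alpha$. In that case we put $\alpha_0=0$ and $w=\zeta(\xi)$.

Now choose $\alpha$ close to $\alpha_0$ such that $1,\alpha,\gamma$ are linearly independent over $\mathbb Q$. Extend the corresponding valuation to $F$ and complete. Use the coordinate $\zeta(u)=\wp(u-o)$ and the derivation $z\,d/dz$.

\textit{Step 2. Proof of (1).}
By \eqref{eq:tate}, the numbers $v(\zeta_a)=\|a\alpha+\gamma\|$ are distinct for all $a\in\ZZ$. As $\gamma$ is irrational, at most one integer $a^*$ satisfies $a^*\alpha_0+\gamma\equiv\frac12$. For $\alpha$ close enough to $\alpha_0$, every other $a\in S$ has $|\zeta_a|>|w|$, and also $|\zeta_a|>|\zeta_{a^*}|$ if $a^*$ exists. So the $|\zeta_a-w|$ are distinct.

If $w'=\infty$, replace $\zeta$ by $\zeta/(1+\epsilon\zeta)$ with $|\epsilon|$ very small. Then (1) holds and (2) is vacuous.

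\textit{Step 3. Proof of (2).}
If $\alpha_0=0$, there is no $a^*$. Both roots are then smaller than every $\zeta_a$ with $a\in S$, and (2) is vacuous. Otherwise $|w|<|w'|$, and the hypothesis says that $|\zeta_b|=|w'|$ and $\zeta_b\not\sim w'$.

Write $z_a$ for $a\eta-o$ in multiplicative notation. By \eqref{eq:tate}, we have $w'=\wp(uz_b)$ for a unit $u$ with $\ov u\neq1$. Consequently $w=\wp(uz_{b\pm1})$. Applying \eqref{eq:tate} again, we get
\[|\zeta_a-w|=\max(|\zeta_a|,|w|),\qquad|\zeta_a-w'|=\max(|\zeta_a|,|w'|)\]
for all $a$. The two numerators of $h_\xi$ have absolute values $|w|$ and $|w'|$. All the assertions follow.
\end{proof}

\subsection{Reduction across one link}
\begin{lem}\label{lem:step}
Let $(D,\xi)$ be a link from $X$ to a clustered polygon $X'$, and take a valuation as in Lemma \ref{lem:valuation}. For every lattice $\Lambda$ stable under all $X_a$, the reduction $\ov X$ is clustered.
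\end{lem}
\begin{proof}
Translate the coordinate so that $w=0$. The $|\zeta_a|$ are now distinct. Identify the two planes by the leading coefficient of $D$. Then $\adj D=\zeta-N$, where $N$ has eigenvalues $0$ and $w'$. If $N=0$, all modes are regular and $X=X'$, so there is nothing to prove. Otherwise write $N=\nu\,e\otimes\phi$, with $e\in\Lambda$ and $\phi\in\Lambda^\vee$ primitive. Thus $w'=\nu\phi(e)$.

Put $c_a=\phi(X_ae)$. We also have $c_a=\phi(X'_ae)$. For regular modes this holds because $N$ commutes with $D(\zeta_a)$. For singular modes both sides vanish, since the directions are eigenlines of $N$.

Group the modes with $X'_a\neq0$ into \textit{classes} according to the direction of $X'_a$. The $c_a$ add up to zero in each class. Call $a$ \textit{visible} if $|c_a|=1$. Equivalently, $\ov X_a$ is nonzero and its direction is neither $\ov e$ nor $\ker\ov\phi$. A visible mode is regular, and its class contains a second visible mode.

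We claim that $|\zeta_a|>|\nu|$ for every visible $a$. Complete $e$ to a basis $e,e'$ of $\Lambda$. If the class of $a$ has direction $f=e'+ye$, then $X_a$ has direction $e'+t_ae$, where
\[t_a=y-\nu\phi(f)/\zeta_a.\]

\textit{Case 1: $|\phi(e)|<1$.} Visible modes have $|t_a|\leq1$. Comparing two of them in one class, and using that the $|\zeta_a|$ are distinct, gives $|\nu\phi(f)/\zeta_a|\leq1$. Hence $|y|\leq1$, so $\phi(f)$ is a unit and $|\zeta_a|\geq|\nu|$. Equality holds for at most one mode $b$ in all of $S$, and $\ov t_a=\ov y$ for the other visible modes. For visible $a$ we have
\[\ov X_a=g_a\begin{pmatrix}\ov t_a&-\ov t_a^{\,2}\\1&-\ov t_a\end{pmatrix},\qquad g_a=\ov c_a/\ov{\phi(e')},\]
and the remaining $\ov X_a$ are strictly upper triangular. The $g_a$ add up to zero in each class. If $b$ were visible, the first diagonal entry of $\sum\ov X_a$ would therefore be $g_b(\ov t_b-\ov y)\neq0$, where $y$ belongs to the class of $b$. This is impossible.

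\textit{Case 2: $|\phi(e)|=1$.} Take $e'\in\ker\phi$. Then $|w'|=|\nu|$ and $t_a=y(1-w'/\zeta_a)$, and visible modes have $|t_a|=1$. The only value that $|1-w'/\zeta_a|$ can take twice is $1$. So visible modes satisfy $|\zeta_a-w'|=|\zeta_a|\geq|w'|$.

Suppose that a visible mode $b$ has $|\zeta_b|=|w'|$. Then Lemma \ref{lem:valuation}(2) applies, and (L3) gives $\sum c_ah_\xi(\zeta_a)=0$. The term for $b$ is a unit. Every other term has absolute value less than $1$: for visible modes because of $h_\xi$, and for the rest because of $c_a$. This contradiction proves the claim.

By the claim, $\zeta_a^{-1}\adj D(\zeta_a)$ reduces to the identity for visible $a$. So the visible $\ov X_a$ in the class of $f$ all have direction $\ov f$. They add up to zero because the $\ov c_a$ do. The remaining terms form a polygon with at most two directions, which is clustered by Lemma \ref{lem:polygon}.
\end{proof}

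\subsection{The vanishing theorem}
\begin{thm}\label{thm:vanishing}
Let $X^1,\dots,X^n$ be a linked chain with independent data $\fd_1,\dots,\fd_n$. Suppose that either
\begin{enumerate}
\item $X^n$ is clustered, or
\item $X^n$ is of type $\fd_{n+1}$, where $\fd_1,\dots,\fd_{n+1}$ are independent.
\end{enumerate}
Then all the $X^i$ vanish.
\end{thm}
\begin{proof}
(1) We use induction on $n$, over all fields $F$. The case $n=1$ is Lemma \ref{lem:polygon}(2). Let $n\geq2$ and suppose that the chain is nonzero. By Lemma \ref{lem:link}, so is $X^1,\dots,X^{n-1}$. Apply Lemma \ref{lem:valuation} to the last link, with $k_0$ the algebraic closure of the field of moduli of $\fd_1,\dots,\fd_{n-1}$. Reduce the shorter chain by Proposition \ref{prop:specialize}. By Lemma \ref{lem:step}, $\ov X^{n-1}$ is clustered. So every chain in the resulting concatenation ends in a clustered polygon, and vanishes by induction. This contradicts Proposition \ref{prop:specialize}(1).

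(2) Apply Lemma \ref{lem:valuation} to $\fd_{n+1}$ and any $\xi$, with a valuation trivial on the other data. If the chain is nonzero, reduce it by Proposition \ref{prop:specialize}. The directions of $X^n$ have the form $f_0+(\zeta_a-w)f_1$. For all but at most one mode, they reduce to the reduction of the line $f_0$ or of the line $f_1$. Hence $\ov X^n$ has at most three directions and is clustered. Part (1) now gives a contradiction.
\end{proof}

\section{Application to Limit Linear Series of Rank Two}\label{sec:lls}

\subsection{Balanced models}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $F$. Let $\cC/R$ be a regular proper family of curves whose special fiber is a reduced nodal chain $Y_1,\dots,Y_m$ of smooth rational and elliptic curves. Fix a section $p$ through a smooth point on $Y_1$ and a section $q$ through a smooth point on $Y_m$. Each component then has a left and a right special point, which we also call $p$ and $q$.

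The \textit{excess} of a line subbundle $A$ of a rank two bundle $E$ is $2\deg A-\deg E$. The next proposition is a variant of Langton's method \cite{Lan}. Its hypothesis holds for any semistable bundle after a finite extension of $K$, by the cohomological criterion of Faltings \cite{Fal}.

\begin{prop}\label{prop:balanced}
Let $E$ be a rank two bundle on $\cC_K$. Suppose that $H^0(E\otimes G)=H^1(E\otimes G)=0$ for some nonzero bundle $G$. Then $E$ extends to a bundle $\cE$ on $\cC$ such that, on every connected subchain $Y$, every line subbundle of $\cE|_Y$ has excess at most $1$.
\end{prop}
\begin{proof}
Fix locally free extensions $\cE_0$ of $E$ and $\cG$ of $G$, and let $r$ be the rank of $G$. For a vertical divisor $Z$ put
\[Q(Z)=4c_1(\cG)\cdot Z+2r\big(c_1(\cE_0)-c_1(\omega_{\cC/R})\big)\cdot Z-rZ^2.\]
For an extension $\cE$ with $\det\cE=(\det\cE_0)(-Z)$, define the integer
\[\varepsilon(\cE)=4\operatorname{length}H^1(\cE\otimes\cG)-Q(Z).\]
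Passing to the kernel of a surjection from $\cE$ onto a vertical sheaf $B$ increases the length by $\chi(B\otimes\cG)$. Riemann--Roch and adjunction now give two facts. First, taking $B=\cE|_{Y_i}$ shows that $\varepsilon(\cE(-Y_i))=\varepsilon(\cE)$. Second, if $B=\cE|_Y/A$, where $A$ has excess $e$, then the kernel $\cE'$ is locally free and
\[\varepsilon(\cE')=\varepsilon(\cE)-r(2e+Y^2).\]
By the first fact we can twist until all coefficients of $Z$ are $0$ or $1$, so $\varepsilon$ is bounded below. An extension minimizing $\varepsilon$ satisfies $2e\leq-Y^2\leq2$.
\end{proof}

We call such an $\cE$ \textit{balanced}. Each component $Y$ is then of one of three kinds:
\begin{itemize}
\item \textit{even}: $\cE|_Y$ is semistable of even degree;
\item \textit{odd split}: $\cE|_Y=A\oplus B$ with $\deg A=\deg B+1$;
\item \textit{odd stable}: $Y$ is elliptic and $\cE|_Y$ is stable of odd degree.
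\end{itemize}
On an elliptic curve, a semistable bundle of rank two and degree zero is an extension of two line bundles of degree zero, and it splits if they differ \cite{Ati}.

\subsection{Limits of Petri tensors}
Let $Y$ be a smooth curve with two points $p,q$, let $Y^\circ=Y\setminus\{p,q\}$, and let $E$ have rank two.

\begin{defn}
An element $\Phi\in\Gamma(Y^\circ,E)\otimes\Gamma(Y^\circ,\omega\otimes E^\vee)$ is a \textit{Petri tensor} if its product is a one-form times the identity. In a local coordinate and frame at $p$, expand
\[\Phi=\sum\Phi_{i,j}\,z^i\otimes z^j\,\frac{dz}z,\]
with matrix coefficients, and likewise at $q$. We call $\Phi$ \textit{moderate} if $\Phi_{i,j}=0$ for $i+j<0$ at both points. Its \textit{boundary values} are then $X_a=\Phi_{a,-a}\in\End E_p$ and $X'_a=-\Phi_{-a,a}\in\End E_q$. They do not depend on the coordinates or frames.
\end{defn}

\begin{lem}\label{lem:adapted}
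Put $\Omega=\omega(p+q)$. A moderate tensor lies in
\[\sum_{\Delta\in\ZZ p+\ZZ q}H^0(E(-\Delta))\otimes H^0(\Omega\otimes E^\vee(\Delta)).\]
If $X=0$, we may replace $\Omega$ by $\omega(q)$. If also $X'=0$, we may replace it by $\omega$.
\end{lem}
\begin{proof}
The tensor lies in a product of two finite-dimensional spaces. In each of them, choose a basis compatible with both vanishing filtrations. The stated conditions then hold term by term.
\end{proof}

For $N\geq0$ define
\[T_N(E)=\sum_{|a|,|b|\leq N}H^0(E(-ap-bq))\otimes H^0(\omega\otimes E^\vee(ap+bq)).\]
By the same argument, $T_N(E)$ consists of the moderate tensors with zero boundary values in $V\otimes W$, where $V=H^0(E(Np+Nq))$ and $W=H^0(\omega\otimes E^\vee(Np+Nq))$.

\begin{prop}\label{prop:limit}
Let $\Phi\in T_N(\cE_K)$ be a nonzero Petri tensor. There are moderate Petri tensors $\Phi_i$ for the bundles $\cE|_{Y_i}$, not all zero, whose boundary values agree at each node and vanish at the two ends of the chain.
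\end{prop}
\begin{proof}
For each component $Y$, the elements regular at the generic point of $Y$ form lattices $V_Y\subset V$ and $W_Y\subset W$. Their reductions embed in the spaces of sections on $Y^\circ$. Scale $\Phi$ so that it lies in every $V_Y\otimes W_Y$ and is primitive in one, and take its reductions. These are Petri tensors. The conditions along the sections $p$ and $q$ pass to the reductions.

Let $zz'=\pi$ be a node between $Y$ and $Y'$, where $z$ is a coordinate on $Y$. Choose a basis $(s_i)$ of $V_Y$ such that $(\pi^{-m_i}s_i)$ is a basis of $V_{Y'}$. Choose $(t_j)$ and $n_j$ in the same way for $W$. Then $s_i=z^{m_i}\sigma_i$ and $t_j=z^{n_j}\theta_j$, where $\sigma_i$ and $\theta_j$ are sections of $\cE$ and $\omega_{\cC/R}\otimes\cE^\vee$ regular at the node. Also $\pi^{-m_i}s_i=z'^{-m_i}\sigma_i$, and similarly for $t_j$.

Write $\Phi=\sum\lambda_{ij}s_i\otimes t_j$. We have $v(\lambda_{ij})\geq\max(0,-m_i-n_j)$. So only terms with $m_i+n_j\geq0$ survive on $Y$, and only terms with $m_i+n_j\leq0$ survive on $Y'$. Both reductions are therefore moderate at the node. Both boundary values come from the terms $\ov\lambda_{ij}\sigma_i\otimes\theta_j$ with $m_i+n_j=0$, and they agree because $dz/z=-dz'/z'$.
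\end{proof}

\subsection{Petri tensors on one component}
Let $Y$ be a component and $E=\cE|_Y$, where $\cE$ is balanced. If $Y$ is elliptic, put $J=\Pic^0(Y)$ and $\eta=\cO(q-p)$. A datum $(J,\eta,c)$ \textit{belongs to} $Y$ if $c\otimes\det E\cong\cO(\Delta)$ for some $\Delta\in\ZZ p+\ZZ q$. We assume that these data have three independent moduli. In particular, $\eta$ is not torsion and $\det E$ is not of the form $\cO(\Delta)$.

Twisting $E$ by $\cO(q)$ shifts the indices of $X'$. Shifting indices replaces a datum belonging to $Y$ by another one. We allow such shifts without mention. We take $S$ large enough to contain the supports of the boundary values and all integers that are singular for the pencils below.

\begin{lem}\label{lem:stable}
Let $E'$ be stable of rank two and degree one on an elliptic curve, and let $y$ be a point. For $u\in J$, let $s_u$ span $H^0(E'\otimes u)$. The map $u\mapsto[s_u(y)]\in\PP(E'_y)$ is the quotient by $u\mapsto c-u$, where $c=(\det E')^{-1}(y)$.
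\end{lem}
\begin{proof}
Stability gives $s_u(y)\neq0$. The sections of $E'$ with value in a given line at $y$ form a semistable bundle of degree zero. Its factors $\xi_1,\xi_2$ satisfy $\xi_1+\xi_2=-c$. The fiber over that line is the theta divisor $[-\xi_1]+[-\xi_2]$ of this bundle.
\end{proof}

\begin{prop}\label{prop:local}
Let $\Phi$ be a moderate Petri tensor for $E$ whose left boundary value $X$ is a polygon. Then $X'$ is a polygon, and the following hold, with all data belonging to $Y$.
\begin{enumerate}
\item If $X=X'=0$, then $\Phi=0$.
\item If $Y$ is odd split, then $X$ has direction $A_p$ and $X'$ has direction $A_q$.
\item If $Y$ is odd stable, then each of $X$ and $X'$ is of type $\fd$ for some $\fd$.
\item If $Y$ is even and rational, then $X'=X$ in a trivialization of $\End E$. If $Y$ is even and elliptic, there is a link from $X$ to $X'$.
\item Suppose that $Y$ is even and that $X$ has a single direction $f$. Then either $f=A_p$ for a subbundle $A$ of excess $0$ and $X'$ has direction $A_q$, or $Y$ is elliptic and $X'$ is of type $\fd$ for some $\fd$.
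\end{enumerate}
\end{prop}
\begin{proof}
The residue theorem, applied to the product of $\Phi$, gives $\sum X'_a=\sum X_a=0$. We check the nilpotency of the $X'_a$ in (2)--(4). After twisting, $\deg E\in\{0,1\}$.

(1) By Lemma \ref{lem:adapted}, only divisors $\Delta$ with $h^0(E(-\Delta))h^1(E(-\Delta))\neq0$ contribute. There are none if $Y$ is rational or odd stable. Otherwise, one of the two line bundle factors of $E(-\Delta)$ must be trivial. Our assumptions on $\eta$ and $\det E$ allow at most one such $\Delta$, and then $h^0=1$ or $h^1=1$. So $\Phi=s\otimes t$. The product of such a tensor has rank at most one, so it is scalar only if $\Phi=0$.

(2) Decompose $\Phi$ into four blocks. The block with values in $B\otimes A^{-1}$ is a sum of products of sections of two line bundles whose degrees add up to $\deg\Omega-1$. It vanishes if $Y$ is rational. If $Y$ is elliptic, one of the two line bundles must be trivial, which happens for at most one $\Delta$. The block is then decomposable with zero product, so again it vanishes. Thus $X_a$ and $X'_a$ preserve $A$.

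As $X_a$ is nilpotent, the diagonal blocks have zero left boundary value. By Lemma \ref{lem:adapted}, they are sums of terms $s\otimes t$ with $t(s)\in H^0(\omega(q))$. Such a form has no residue, so their right boundary values vanish too. Hence $X'_a$ is nilpotent, with direction $A_q$.

(3) Put $E_a=E(-ap+aq)$. Only $\deg\Delta\in\{0,-1\}$ can contribute. So
\[\Phi=\sum_a(s_a\otimes t'_a+s'_a\otimes t_a),\]
where $s_a$ spans $H^0(E_a)$ and $t_a$ spans $H^0(\omega(p)\otimes E_a^\vee)$, while $t'_a\in H^0(\Omega\otimes E_a^\vee)$ and $s'_a\in H^0(E_a(q))$. The values of $s_a$ and $t_a$ at $p$ are nonzero by stability. They pair to zero, because $t_a(s_a)\in H^0(\omega(p))$ has no residue. Thus $X_a$ preserves the line $[s_a(p)]$, with eigenvalues $\Res_pt'_a(s_a)$ and $\Res_pt_a(s'_a)$. These vanish, and hence so do the residues at $q$. By symmetry, $X'_a$ is nilpotent with direction $[s_a(q)]$. Now apply Lemma \ref{lem:stable}.

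(4) If $Y$ is rational, then $\Phi=\sum X_az^a\otimes z^{-a}dz/z$ and the claim is clear. Let $Y$ be elliptic. Fix a regular form $\omega_0\neq0$ and a function $\varphi$ such that $\varphi\omega_0$ has simple poles with residues $1$ at $p$ and $-1$ at $q$. Put
\[U_a=H^0(E_a(q)),\qquad U'_a=H^0(\omega(p)\otimes E_a^\vee).\]

\textit{Step 1. We have $\Phi=\sum P_a$ with $P_a\in U_a\otimes U'_a$.}
These are the terms with $\deg\Delta=-1$. The only other possible degrees are $0$ and $-2$. They occur only if some $E_a$ is $\cO\oplus M$, and this $a$ is unique. In that case
\[\Phi=\sum_b P_b+\lambda(1\otimes\varphi\omega_0)+\lambda'(\varphi\otimes\omega_0),\]
where the last two terms lie in the block $\cO\otimes\cO^\vee$. The values of $U'_a$ at $p$ kill $\cO$, so $\lambda$ is an eigenvalue of $X_a$. The values of $U_{a-1}=H^0(E_a(p))$ at $p$ lie in $M$, so $\lambda'$ is an eigenvalue of $X_{a-1}$. Hence $\lambda=\lambda'=0$.

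\textit{Step 2. The pencil.}
For $u\in J$, consider the evaluations $\ev_p$ and $\ev_q$ on the plane $H^0(E\otimes u(q))$, and set $D=\ev_q\circ\adj(\ev_p)$. As $u$ varies, this is a section of $\Hom(E_p,E_q)\otimes\mathcal M$ for a line bundle $\mathcal M$ on $J$. Let $\xi_1,\xi_2$ be the factors of $E$. Then $D$ is triangular, and its diagonal entries have divisors
\[[-\xi_1]+[-\xi_2-\eta]\quad\text{and}\quad[-\xi_2]+[-\xi_1-\eta].\]
So $\mathcal M=\zeta^*\cO(1)$ for $c=-\xi_1-\xi_2-\eta$. Thus $D$ is a pencil, and it satisfies (L1) with $\xi=-\xi_1$.

Index $X'$ so that $X_a$ and $X'_a$ are the boundary values of $P_a$. The pairing $\Res_pt(s)=-\Res_qt(s)$ turns $P_a$ into an endomorphism $\hat P_a$ of $U_a$. It satisfies $\ev_p\hat P_a=X_a\ev_p$ and $\ev_q\hat P_a=X'_a\ev_q$. Each of $X_a,X'_a$ is a product of two maps whose product in the other order is $\hat P_a$, so all three are nilpotent. Taking adjugates in the first relation and combining it with the second gives (L2).

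\textit{Step 3. Condition (L3).}
Under its hypothesis $E=\xi_1\oplus\xi_2$, and the summands give the two kernels of $D$. The $i$-th diagonal block of $P_a$ has as product a section of $\Omega$ with residue $\pm c_a$ at $p$. This section vanishes at the zero $q+\xi_i+a\eta$ of the section of $\xi_i\otimes\eta^a(q)$. So it equals
\[\pm c_a\big(\varphi-\varphi(q+\xi_i+a\eta)\big)\omega_0.\]
The two diagonal entries of the product of $\Phi$ agree, and $\sum c_a=0$. Therefore
\[\sum_ac_a\big(\varphi(q+\xi_1+a\eta)+\varphi(q+\xi_2+a\eta)\big)=0.\]
Comparing poles and residues, the function $\varphi(q+\xi_1+u)+\varphi(q+\xi_2+u)$ is $-h_\xi$ plus a constant. This proves (L3).

(5) We may assume that $Y$ is elliptic. If $f=A_p$, then $D$ maps $A_p$ into $A_q$, so $X'_a$ has direction $A_q$ for regular $a$. If there are singular modes, then $E$ splits with $A$ as a summand. By Lemma \ref{lem:link}, at most one $X'_a$ then has another direction, and this term vanishes because $\sum X'_a=0$.

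If there is no such $A$, then $E'=\ker(E(q)\to E_p/f)$ is stable of degree one. For general $u$, the line $D(u)f$ is the value at $q$ of the section of $E'\otimes u$. By Lemma \ref{lem:stable}, $\zeta\mapsto D(\zeta)f$ is an isomorphism onto $\PP(E_q)$. Finally, $X'_aD(\zeta_a)f=0$ by (L2).
\end{proof}

\subsection{Proof of the main theorems}
\begin{thm}\label{thm:pointed}
Fix $g\geq2$, $d\in\ZZ$ and $N\geq0$. For general $(C,p,q,L)$ with $\deg L=d$, and for every semistable $E$ of rank two with determinant $L$, the space $T_N(E)$ contains no nonzero Petri tensor.
\end{thm}
The case $N=0$ is Theorem \ref{thm:intro1}.

\begin{proof}
\textit{Step 1. Degeneration.}
The quadruples for which the statement fails form a constructible set, since semistable bundles are bounded. This set is stable under specialization, because $E$ has a semistable limit \cite{Lan} and a primitive multiple of a Petri tensor has nonzero reduction. As the moduli stack of quadruples is irreducible, it suffices to find one good quadruple over an algebraically closed extension field.

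Over a large field $F$, take a chain of $g$ twice-marked elliptic curves with a line bundle of degree $d$, whose $3g$ moduli are algebraically independent. Choose a regular smoothing over $F[[\pi]]$, and extend the line bundle and the two end points. Suppose that the statement fails on the geometric generic fiber. After a finite base change and resolution, which inserts rational components, Propositions \ref{prop:balanced} and \ref{prop:limit} give a balanced model and tensors $\Phi_1,\dots,\Phi_m$, not all zero. The determinant of the model differs from the given line bundle by a vertical divisor. Hence data belonging to distinct elliptic components are independent.

Let $X^i$ be the boundary value between $Y_i$ and $Y_{i+1}$, so that $X^0=X^m=0$. By Proposition \ref{prop:local}, each $X^i$ is a polygon, and by part (1) they are not all zero. By part (4) and Lemma \ref{lem:link}, the two boundary values of an even component vanish together. So there are odd components $Y_i$ and $Y_l$, with $i<l$ and only even components between them, such that $X^i,\dots,X^{l-1}$ are all nonzero.

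\textit{Step 2. No $X^j$ with $i\leq j<l$ is of a type belonging to $Y_j$.}
Otherwise $X^j,\dots,X^{l-1}$ is a linked chain with independent data, once we identify the two boundary values of each rational component. If $Y_l$ is odd split, then $X^{l-1}$ has a single direction and is clustered. If $Y_l$ is odd stable, then $X^{l-1}$ is of a type belonging to $Y_l$. Both cases contradict Theorem \ref{thm:vanishing}.

\textit{Step 3. Conclusion.}
By Step 2 and Proposition \ref{prop:local}(3), the component $Y_i$ is odd split. Apply part (2), and then part (5) repeatedly. We obtain a line subbundle $A$ of excess $1$ on $Y_i\cup\dots\cup Y_{l-1}$ whose fiber at the last node is the direction of every $X^{l-1}_a$.

If $Y_l$ is odd stable, the terms of $X^{l-1}$ also have pairwise distinct directions. Then $X^{l-1}=0$ by Lemma \ref{lem:polygon}, a contradiction. If $Y_l$ is odd split, then $A$ glues to its subbundle of excess $1$, by Proposition \ref{prop:local}(2). This gives a subbundle of excess $2$ on $Y_i\cup\dots\cup Y_l$, which is impossible for a balanced model.
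\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
The moduli space is smooth of dimension $3g-3$, and its cotangent space at $E$ is the target of $\mu_E$. \'Etale locally, the cohomology of a universal bundle is computed by a matrix of functions with values in $\Hom(H^0(E),H^1(E))$ that vanishes at $E$. Its derivative at $E$ is the transpose of $\mu_E$. By Theorem \ref{thm:intro1}, this matrix defines a smooth morphism near $E$.

By definition, $B^k$ is the inverse image of the generic determinantal variety in the statement. That variety is normal and Cohen--Macaulay of codimension $k(k-d+2g-2)$, and it is singular exactly where the kernel has dimension greater than $k$. The space of pairs $(E,V)$ is the inverse image of its standard resolution $\{(M,V)\mid V\subset\ker M\}$. All these properties pull back under smooth morphisms.
\end{proof}

\end{document}
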